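\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}

\title[A short proof of global existence]
{A short proof of global existence for semilinear wave equations exterior to nontrapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L71; Secondary 35L20}

\begin{abstract}
We give a short proof of Metcalfe's theorem that small solutions of $\Box u=Q(u')$, with $Q$ quadratic, exist globally outside a nontrapping obstacle in dimensions $n\ge4$. The proof uses no estimate in Minkowski space. One multiplier, valid outside any obstacle, reduces the weighted space-time estimate to a bound for the local kinetic energy, and that bound follows from local energy decay by duality.
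\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proof of a theorem of Metcalfe \cite{Met} on small solutions of quadratic wave equations in exterior domains.

Let $\K\subset\R^n$ be a compact obstacle with smooth boundary, and let $\Omega=\R^n\setminus\K$. The obstacle is nontrapping if the generalized rays contained in any given bounded set have bounded length. For a quadratic form $Q$ with constant coefficients, and with $u'=(\partial_tu,\nabla u)$, the problem is
\begin{equation}\label{main}
\begin{cases}
\Box u=(\partial_t^2-\Delta)u=Q(u'),\quad (t,x)\in\R_+\times\Omega,\\
u|_{\partial\Omega}=0,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g.
\end{cases}
\end{equation}

The equation expresses each $\partial_t^ku(0,\cdot)$, $k\ge0$, in terms of $f$ and $g$. The data satisfy the compatibility conditions to infinite order if all of these functions vanish on $\partial\Omega$. As usual for this problem, smoothness is meant up to the boundary.

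We write $Y$ for the family of vector fields $\partial_i$ and $x_i\partial_j-x_j\partial_i$, $1\le i,j\le n$, and $Z$ for this family together with $\partial_t$. These fields commute with $\Box$, they span a Lie algebra, and their commutators with translations are linear combinations of translations. Hence the order of the factors in $Z^\alpha u'$ is immaterial once we sum over $|\alpha|\le M$.

\begin{theorem}\label{thm}
Let $n\ge4$, let $\K$ be nontrapping, and let $Q$ be as above. There is an $\varepsilon_0>0$ with the following property. If $f,g\in C^\infty(\overline\Omega)$ satisfy the compatibility conditions to infinite order and
\begin{equation}\label{small}
\sum_{|\alpha|\le n+2}\|Z^\alpha f\|_{L^2(\Omega)}+\sum_{|\alpha|\le n+1}\|Z^\alpha g\|_{L^2(\Omega)}\le\varepsilon\le\varepsilon_0,
\end{equation}
then \eqref{main} has exactly one solution $u\in C^\infty([0,\infty)\times\overline\Omega)$.
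\end{theorem}

Global existence was shown by Shibata and Tsutsumi \cite{ST1} for $n\ge6$ and by Hayashi \cite{Hay} outside a ball. Theorem \ref{thm} is due to Metcalfe \cite{Met}, who followed the three-dimensional method of Keel, Smith, and Sogge \cite{KSS2}. The heart of that method is a weighted $L^2_tL^2_x$ bound for $Z^\alpha u'$. In \cite{Met} it is first proved in Minkowski space, using a weighted energy inequality, kernel estimates, and a decomposition into unit time intervals. It is then transplanted to $\Omega$.

Later treatments keep this plan. Metcalfe and Sogge \cite{MS1} combine the Minkowski estimates with a local estimate of Burq \cite{Burq}. The most economical version we know is that of Wang \cite{Wang}, which Shao \cite{Shao} applies to equations such as \eqref{main}. It starts from the local energy estimate in free space. It then splits the solution into a cut-off free wave and two Dirichlet waves with localized data and forcing, and it returns to the free equation to handle the far region.

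When $\K$ is star-shaped, a multiplier gives the basic bound directly \cite{MS2}. We show that the nontrapping case is almost as easy. We switch the Morawetz multiplier off near $\K$ and add a large multiple of $\jx^{-2}v$, where $\jx=(1+|x|^2)^{1/2}$. Because $\jx^{-2}$ is superharmonic for $n\ge4$, this absorbs every error except $(\partial_tv)^2$ on a bounded set. That one term is controlled by a $TT^*$ argument of a few lines. Thus no free wave is introduced and the solution is never split into auxiliary waves. The nonlinear argument then closes in a single norm, with no reduction to vanishing data.

The individual devices have precedents; what we contribute is their combination. The radial multiplier goes back to Morawetz \cite{Mor}, and we use it in the style of \cite{Ster,MS2}. Estimates whose only error is a local norm of $\partial_tv$ occur in the low frequency analysis of \cite{MST,BCMP}. The duality argument belongs to Kato's theory of smooth operators \cite{Kato}, and Burq \cite{Burq} used it for obstacles together with resolvent bounds. The use of $\partial_t$ with elliptic regularity, and of Klainerman's weighted Sobolev inequality \cite{Kl}, follows \cite{KSS2,Met}. Our proof needs only $\lfloor n/2\rfloor+2$ and $\lfloor n/2\rfloor+1$ vector fields on $f$ and $g$ in \eqref{small}, a count already recorded in \cite{Shao}.

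Besides textbook facts (the inequalities of Hardy and Sobolev, and elliptic regularity), we quote two classical results. Both are also taken as known in \cite{Met}. Put $\Omega_R=\Omega\cap\{|x|<R\}$.

\smallskip
\noindent(A) \emph{Local energy decay} (Melrose \cite{Mel}; see also Ralston \cite{Ral}). Let $n\ge4$ and let $\K$ be nontrapping. If $w$ is the finite energy solution of $\Box w=0$, $w|_{\partial\Omega}=0$, with data $(0,h)$, and $h\in L^2(\Omega)$ vanishes outside $\Omega_R$, then
\[
\|w'(t)\|_{L^2(\Omega_R)}\le C_R(1+|t|)^{-n/2}\|h\|_{L^2(\Omega)}.
\]

\noindent(B) \emph{Local existence} (\cite{ST2}; \cite[Theorems 9.4 and 9.5]{KSS1}). If $f,g\in C^\infty(\overline\Omega)$ have bounded support and satisfy the compatibility conditions to infinite order, then \eqref{main} has a solution in $C^\infty([0,T]\times\overline\Omega)$ for some $T>0$.
\smallskip

Section 2 contains the two estimates that hold for every obstacle. In Section 3 we bring in (A) and obtain the weighted bound for $Z^\alpha u'$. Theorem \ref{thm} is proved in Section 4.

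\section{Estimates exterior to an arbitrary obstacle.}

Throughout, $n\ge4$ and $r=|x|$. Since \eqref{main} is invariant under dilations of $(t,x)$, we may take $\K\subset\{r<1\}$. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Mixed norms are taken over $[0,T]\times\Omega$ unless a smaller spatial set is shown, and constants never depend on $T$.

Call $v\in C^\infty([0,T]\times\overline\Omega)$ \emph{admissible} if it vanishes on $\partial\Omega$ and for large $r$. For such $v$, set
\[
\|v\|_X=\|\jx^{-3/4}v'\|_{L^2L^2}+\|\jx^{-3}v\|_{L^2L^2}.
\]

\begin{proposition}\label{mult}
There are constants $C$ and $R_0\ge2$ such that, if $v$ is admissible and $\Box v=F+G$ with $G=0$ for $r>2$, then
\[
\|v\|_X\le C\bigl(\|v'(0)\|_2+\|F\|_{L^1L^2}+\|G\|_{L^2L^2}+\|v_t\|_{L^2L^2(\Omega_{R_0})}\bigr).
\]
\end{proposition}

\pf{Proposition \ref{mult}}
Fix a smooth function $a(r)$ equal to $0$ for $r\le1$ and to $1-r^{-1/2}$ for $r\ge2$. For any smooth $q(x)$, integration by parts in $\Omega$ gives
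\begin{align*}
\int av_r\,\Box v\,dx&=\frac{d}{dt}\int av_rv_t\,dx+\int\Bigl[a_rv_r^2+\frac ar\bigl(|\nabla v|^2-v_r^2\bigr)\Bigr]dx\\
&\qquad+\frac12\int\Bigl(a_r+\frac{n-1}{r}a\Bigr)\bigl(v_t^2-|\nabla v|^2\bigr)dx,\\
\int qv\,\Box v\,dx&=\frac{d}{dt}\int qvv_t\,dx+\int\Bigl[q\bigl(|\nabla v|^2-v_t^2\bigr)-\frac12(\Delta q)v^2\Bigr]dx.
\end{align*}
There are no boundary terms, since $a=0$ near $\partial\Omega$ and $v=0$ on $\partial\Omega$. Take $q=\frac{n-1}{2r}a+\lambda\jx^{-2}$, with $\lambda\ge1$ to be chosen, and put $m=av_r+qv$. Adding the two identities, we get
\begin{equation}\label{identity}
\int m\,\Box v\,dx=\frac{d}{dt}\int mv_t\,dx+\int(B_0+\lambda B_1)\,dx,
\end{equation}
where
\begin{align*}
B_0&=\frac{a_r}{2}|v'|^2+\Bigl(\frac ar-a_r\Bigr)\bigl(|\nabla v|^2-v_r^2\bigr)-\frac{n-1}{4}\Delta\Bigl(\frac ar\Bigr)v^2,\\
B_1&=\jx^{-2}\bigl(|v'|^2-2v_t^2\bigr)+\bigl(n+(n-4)r^2\bigr)\jx^{-6}v^2.
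\end{align*}

For $r\ge2$ we have
\[
a_r=\tfrac12r^{-3/2},\qquad \frac ar-a_r=r^{-1}-\tfrac32r^{-3/2},\qquad -\Delta\Bigl(\frac ar\Bigr)=(n-3)r^{-3}+O(r^{-7/2}).
\]
So $B_0\ge\frac14\jx^{-3/2}|v'|^2$ outside a fixed ball. Inside that ball, $|B_0|\le C(|v'|^2+v^2)$. We can therefore fix $\lambda$ so large that, on all of $\Omega$,
\[
B_0\ge\tfrac14\jx^{-3/2}|v'|^2-\lambda\bigl(\jx^{-2}|v'|^2+\jx^{-6}v^2\bigr).
\]
Now add $\lambda B_1$. Its only negative term is $-2\lambda\jx^{-2}v_t^2$, and $2\lambda\jx^{-2}\le\frac18\jx^{-3/2}$ for $r\ge R_0=(16\lambda)^2$. Thus
\begin{equation}\label{positive}
B_0+\lambda B_1\ge\tfrac18\jx^{-3/2}|v'|^2+\jx^{-6}v^2-2\lambda\mathbf 1_{\{r<R_0\}}v_t^2 .
\end{equation}

Let
\[
E=\|v'\|_{L^\infty L^2},\qquad J=\int_0^T\!\!\int|\Box v|\bigl(|v'|+\jx^{-1}|v|\bigr)\,dx\,dt.
\]
The energy identity gives $E^2\le\|v'(0)\|_2^2+2J$. We also have $|m|\le C(|v'|+\jx^{-1}|v|)$, and Hardy's inequality for the extension of $v$ by zero gives $\|\jx^{-1}v(t)\|_2\le CE$. Integrating \eqref{identity} over $[0,T]$ and using \eqref{positive}, we find
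\[
E^2+\|v\|_X^2\le C\bigl(\|v'(0)\|_2^2+\|v_t\|^2_{L^2L^2(\Omega_{R_0})}+J\bigr).
\]
Finally, $J\le C(E\|F\|_{L^1L^2}+\|v\|_X\|G\|_{L^2L^2})$, and the factors $E$ and $\|v\|_X$ can be absorbed on the left. \qed

\medskip
The weight $\jx^{-3/4}$ is suited to the nonlinearity because of the following product estimate.

\begin{lemma}\label{product}
If $k,l\ge0$ are integers with $k+l>n/2$, and $h_1,h_2\in C^\infty(\overline\Omega)$, then
\[
\|h_1h_2\|_2\le C\sum_{|\alpha|\le k}\|\jx^{-3/4}Y^\alpha h_1\|_2\sum_{|\beta|\le l}\|\jx^{-3/4}Y^\beta h_2\|_2 .
\]
\end{lemma}

\pf{Lemma \ref{product}}
On a compact $n$-manifold with boundary, the inequalities of Sobolev and H\"older give $\|h_1h_2\|_{L^2}\le C\|h_1\|_{H^k}\|h_2\|_{H^l}$. We apply this on $\overline{\Omega_2}$ and, in polar coordinates, on the cylinders $[j,j+1]\times S^{n-1}$, $j\ge2$. The cylinders are isometric, so the constant is uniform in $j$. Their Sobolev norms are generated by $\partial_r$ and the rotations, and $|\partial_r^ih|\le C\sum_{|\gamma|=i}|\partial_x^\gamma h|$. Since $dx\approx j^{n-1}dr\,d\omega$ on the shell $A_j=\{j\le r\le j+1\}$, we obtain
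\[
\|h_1h_2\|_{L^2(A_j)}\le Cj^{-(n-1)/2}\sum_{|\alpha|\le k}\|Y^\alpha h_1\|_{L^2(A_j)}\sum_{|\beta|\le l}\|Y^\beta h_2\|_{L^2(A_j)} .
\]
As $j^{-(n-1)/2}\le j^{-3/4}j^{-3/4}$, the lemma follows on summing with the Cauchy--Schwarz inequality. \qed

\section{The main estimate exterior to a nontrapping obstacle.}

From now on $\K$ is nontrapping.

\begin{theorem}\label{linear}
Let $M\ge0$, let $u$ be admissible, and put
\[
I_M=\sum_{|\alpha|\le M+1}\|(Z^\alpha u)(0)\|_2+\sum_{|\alpha|\le M}\|Z^\alpha\Box u\|_{L^1L^2}.
\]
Then
\[
\sum_{|\alpha|\le M}\|\jx^{-3/4}Z^\alpha u'\|_{L^2L^2}\le C_MI_M .
\]
\end{theorem}

We first dispose of the error term in Proposition \ref{mult}. This is the only place where the geometry of $\K$ matters.

\begin{lemma}\label{kinetic}
For every $R$ and every admissible $v$,
\[
\|v_t\|_{L^2L^2(\Omega_R)}\le C_R\bigl(\|v'(0)\|_2+\|\Box v\|_{L^1L^2}\bigr).
\]
\end{lemma}

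\pf{Lemma \ref{kinetic}}
Let $P$ be the square root of $-\Delta$ with Dirichlet conditions. In (A) we have $w_t=\cos(tP)h$. So for real $H\in C_c(\R;L^2(\Omega))$ vanishing outside $\Omega_R$,
\begin{align*}
\Bigl\|\int\cos(tP)H(t)\,dt\Bigr\|_2^2&+\Bigl\|\int\sin(tP)H(t)\,dt\Bigr\|_2^2\\
&=\iint\bigl\langle\cos((t-s)P)H(t),H(s)\bigr\rangle\,ds\,dt\\
&\le C_R\iint\frac{\|H(t)\|_2\|H(s)\|_2}{(1+|t-s|)^{n/2}}\,ds\,dt\le C_R\int\|H(t)\|_2^2\,dt .
\end{align*}
By duality, $h\mapsto\cos(tP)h$ and $h\mapsto\sin(tP)h$ are bounded from $L^2(\Omega)$ to $L^2(\R\times\Omega_R)$. The lemma now follows from Minkowski's inequality, the identity $\|Pv(0)\|_2=\|\nabla v(0)\|_2$, and Duhamel's formula
\[
v_t(t)=\cos(tP)v_t(0)-\sin(tP)Pv(0)+\int_0^t\cos((t-s)P)\Box v(s)\,ds .\qed
\]

\pf{Theorem \ref{linear}}
Write $F=\Box u$. Each $\partial_t^ju$ is admissible, so Proposition \ref{mult} with $G=0$ and Lemma \ref{kinetic} give
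\begin{equation}\label{time}
\|\partial_t^ju\|_X\le CI_M,\qquad 0\le j\le M.
\end{equation}
We claim that, for every $R\ge2$,
\begin{equation}\label{local}
\|\partial_t^ju\|_{L^2H^k(\Omega_R)}\le C_RI_M,\qquad j+k\le M+1 .
\end{equation}
For $k\le1$ this is contained in \eqref{time}. For $k\ge2$, use $\Delta\partial_t^ju=\partial_t^{j+2}u-\partial_t^jF$. Elliptic regularity for the Dirichlet problem gives, at each time,
\[
\|\partial_t^ju\|_{H^k(\Omega_R)}\le C_R\bigl(\|\partial_t^{j+2}u\|_{H^{k-2}(\Omega_{R+1})}+\|\partial_t^ju\|_{H^1(\Omega_{R+1})}+\|\partial_t^jF\|_{H^{k-2}(\Omega)}\bigr).
\]
The first two terms are bounded in $L^2_t$ by induction on $k$. The third involves only $\partial_{t,x}^\beta F$ with $|\beta|\le M-1$. Such a function has $L^1L^2$ norm at most $I_M$, and
\[
\|\partial_{t,x}^\beta F\|_{L^\infty L^2}\le\|(\partial_{t,x}^\beta\Box u)(0)\|_2+\|\partial_t\partial_{t,x}^\beta F\|_{L^1L^2}\le CI_M .
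\]
Hence its $L^2L^2$ norm is at most $CI_M$. This proves \eqref{local}, and with it the theorem in the region $r<2$.

For the region $r\ge2$, take a smooth $\rho(x)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. If $|\alpha|\le M$, then $v=\rho Z^\alpha u$ is admissible and
\[
\Box v=\rho Z^\alpha F+G,\qquad G=-2\nabla\rho\cdot\nabla Z^\alpha u-(\Delta\rho)Z^\alpha u .
\]
By \eqref{local}, both $\|G\|_{L^2L^2}$ and $\|v_t\|_{L^2L^2(\Omega_{R_0})}$ are at most $CI_M$. Proposition \ref{mult} then gives $\|v\|_X\le CI_M$. \qed

\section{Global existence in the exterior domain.}

\noindent{\bf Proof of Theorem \ref{thm}:}
Let $N=\lfloor n/2\rfloor+1$, so that $n/2<N\le n+1$, and assume $0<\varepsilon\le1$.

\smallskip
\emph{Uniqueness and localization.} The difference $w$ of two smooth solutions vanishes on $\partial\Omega$ and satisfies $|\Box w|\le C|w'|$ on compact sets. By the energy inequality on cones and Gronwall's inequality, $w=0$ in any backward light cone on whose base the data agree. This gives uniqueness and finite propagation speed.

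It also lets us assume that $f$ and $g$ have bounded support. Indeed, multiply them by $\eta(x/R)$, where $R\ge2$ and $\eta\in C_0^\infty(\R^n)$ is radial and equals $1$ on the unit ball. The compatibility conditions are unchanged, and the left side of \eqref{small} grows by at most a factor independent of $R$. Global solutions for the truncated data agree in the cones $\{r+t<R\}$, so they define a global solution for $(f,g)$.

By (B) there is now a smooth solution $u$ on a maximal interval $[0,T_*)$. It is admissible on $[0,T]$ for each $T<T_*$. We must show that $T_*=\infty$.

\smallskip
\emph{The initial values.} Put $d_M=\sum_{|\alpha|\le M+1}\|(Z^\alpha u)(0)\|_2$, which is finite for every $M$. We check that
\begin{equation}\label{data}
d_N\le C\varepsilon .
\end{equation}
Let $D_j$ be the sum of those terms of $d_N$ that contain at most $j$ time derivatives. Then $D_1\le C\varepsilon$ by \eqref{small}. For $1\le j\le N$ and $|\alpha|\le N-j$,
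\[
Y^\alpha\partial_t^{j+1}u=Y^\alpha\Delta\partial_t^{j-1}u+Y^\alpha\partial_t^{j-1}Q(u').
\]
The last term is a linear combination of products of components of $Z^\beta u'$ and $Z^\gamma u'$, with $|\beta|+|\gamma|\le N-1$ and at most $j$ time derivatives of $u$ in each factor. Lemma \ref{product}, with $k=N-|\beta|$ and $l=N-|\gamma|$, adds no time derivatives. Hence $D_{j+1}\le C(D_j+D_j^2)$, and \eqref{data} follows.

\smallskip
\emph{The a priori bound.} Set
\[
s_M(t)=\sum_{|\alpha|\le M}\|\jx^{-3/4}Z^\alpha u'(t)\|_2 ,
\]
and let $L,M$ be integers with $N\le L\le M\le2L$. For $|\alpha|\le M$, the function $Z^\alpha Q(u')$ is a linear combination of products as above, now with $|\beta|\le|\gamma|$ and $|\beta|+|\gamma|\le M$. Apply Lemma \ref{product} with $k=L-|\beta|\ge0$ and $l=M-|\gamma|\ge0$, noting that $k+l\ge L>n/2$. This gives $\|Z^\alpha Q(u')(t)\|_2\le C_Ms_L(t)s_M(t)$. By Theorem \ref{linear},
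\begin{equation}\label{key}
\|s_M\|_{L^2(0,T)}\le C_M\Bigl(d_M+\int_0^Ts_Ls_M\,dt\Bigr),\qquad T<T_* .
\end{equation}

Take $L=M=N$ and use \eqref{data}. The continuous function $y(T)=\|s_N\|_{L^2(0,T)}$ then satisfies $y(0)=0$ and $y\le C_0(\varepsilon+y^2)$, with $C_0$ depending only on $\K$ and $Q$. If $4C_0^2\varepsilon<1$, it cannot take the value $2C_0\varepsilon$. Therefore
\[
\|s_N\|_{L^2(0,T_*)}\le2C_0\varepsilon .
\]

\smallskip
\emph{Continuation.} We show by induction that $s_M\in L^2(0,T_*)$ for every $M\ge N$. Suppose that $M>N$ and $s_{M-1}\in L^2(0,T_*)$. Choose $T_0<T_*$ with $C_M\|s_{M-1}\|_{L^2(T_0,T_*)}\le\frac12$. In \eqref{key} with $L=M-1$, the integral over $(T_0,T)$ can be absorbed on the left. This leaves
\[
\|s_M\|_{L^2(0,T)}\le2C_M\Bigl(d_M+\int_0^{T_0}s_{M-1}s_M\,dt\Bigr),\qquad T_0<T<T_*,
\]
and the right side is finite and independent of $T$.

Suppose now that $T_*<\infty$. Then $u$ is supported in a fixed ball, so $u'$ lies in $H^M((0,T_*)\times\Omega)$ for every $M$. By Sobolev's theorem, $u$ extends smoothly to $[0,T_*]\times\overline\Omega$. All of its time derivatives vanish on $\partial\Omega$, so its data at time $T_*$ satisfy the compatibility conditions to infinite order. By (B) there is a smooth solution starting from these data. It joins $u$ smoothly, because the equation determines all derivatives at time $T_*$. This contradicts the maximality of $T_*$. \qed

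\end{document}
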